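\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{Heights and splitting of Hermite equivalence classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

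\begin{document}
\maketitle

\section{Introduction}

\subsection{Summary}
This paper concerns two quantitative questions about a Hermite equivalence class of integral polynomials of degree $n$ and discriminant $D\neq 0$. How small a representative does it have, and how many $\GL_2(\Z)$-equivalence classes can it contain?

On the first question, Bhargava, Evertse, Gy\H{o}ry, Remete, and Swaminathan~\cite[Theorem~1.3(i)]{BEGRS} give a representative of logarithmic height $O_n(|D|^{5n-3})$. We lower the exponent $5n-3$ to $(n-3)/2+\eps$. For monic polynomials we lower the corresponding exponent from $n-1$ to $(n-2)/2$. Both bounds are effective and unconditional.

On the second question, the same authors give the upper bound $2^{5n^2}$ and construct infinitely many Hermite classes that contain at least two $\GL_2(\Z)$-classes. We construct infinitely many that contain at least $2^{\lfloor\sqrt{n/3}\rfloor}$. Their upper bound therefore cannot be replaced by a polynomial, or even a quasi-polynomial, function of $n$. These examples are reducible. For irreducible polynomials we show that the number of classes can exceed $n^{1/4}$ for arbitrarily large $n$.

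\subsection{Background}
Birch and Merriman~\cite{BM} proved that the integral polynomials of given degree and nonzero discriminant fall into finitely many $\GL_2(\Z)$-classes. Effective results were obtained by Gy\H{o}ry~\cite{Gy} in the monic case and by Evertse and Gy\H{o}ry~\cite{EG91} in general. Write $H(f)$ for the largest absolute value of a coefficient of $f$, and put $\log^*x=\max(1,\log x)$. By~\cite[Theorems~14.1.1 and~6.6.2]{EG17}, every $\GL_2(\Z)$-class contains a polynomial $f^*$ with
\begin{equation}\label{eq-old1}
\log H(f^*)\leq (16n^3)^{25n^2}|D|^{5n-3},
\end{equation}
and every $\Z$-class of monic polynomials contains one with
\begin{equation}\label{eq-old2}
\log H(f^*)\leq n^{20}8^{n^2+19}\bigl(|D|(\log^*|D|)^n\bigr)^{n-1}.
\end{equation}
These are the bounds carried over to Hermite classes in~\cite[Theorem~1.3(i),(ii)]{BEGRS}, and they are also the ones recorded in the recent survey~\cite{EGsurvey}. We know of no improvement in general degree. Monic cubics and arbitrary quartics, however, are governed by Mordell's equation $y^2=x^3+k$. For this equation Pasten~\cite{Pasten} has recently lowered the exponent of $|k|$ in Stark's bound for $\log|x|$ from $1+\eps$ to $1/2+\eps$.

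As for splitting, a Hermite class of separable polynomials of degree $n\geq5$ contains at most $2^{5n^2}$ classes under $\GL_2(\Z)$, and at most as many $\Z$-classes of monic polynomials~\cite[Theorem~1.3(iii),(iv)]{BEGRS}. In each degree $n\geq4$, infinitely many Hermite classes contain more than one $\GL_2(\Z)$-class~\cite[Theorem~1.4(ii)]{BEGRS}; the largest number exhibited in that paper is $11$, in degree $6$. Evertse~\cite{Ev} showed that only finitely many Hermite classes split if the polynomials are required to define a fixed field of degree at least $5$ with $5$-transitive Galois group.

\subsection{Notions of equivalence}
Let $f=f_0(X-\alpha_1)\cdots(X-\alpha_n)\in\Z[X]$ have degree $n$, and put
\[
[f]=f_0^{n-1}\prod_{i=1}^n(\alpha_i^{n-1}X_1+\alpha_i^{n-2}X_2+\cdots+X_n).
\]
Two polynomials $f,g$ of degree $n$ are \emph{Hermite equivalent} if a substitution in $\GL_n(\Z)$ carries $[g]$ to $\pm[f]$. They are \emph{$\GL_2(\Z)$-equivalent} if $g(X)=\pm(cX+d)^nf\bigl(\frac{aX+b}{cX+d}\bigr)$ with $\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in\GL_2(\Z)$. Monic $f,g$ are \emph{$\Z$-equivalent} if $g(X)=(\pm1)^nf(\pm X+a)$ with $a\in\Z$.

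We take the following facts from~\cite[Theorem~1.2 and \S\S2--3]{BEGRS}. Each of these three relations implies the ones listed before it, and all of them preserve the discriminant. Moreover, for monic separable $f$ and $g$,
\begin{equation}\label{eq-criterion}
f\text{ and }g\text{ are Hermite equivalent}\iff \Z[X]/(f)\cong\Z[X]/(g).
\end{equation}
For any separable $f$, the \'etale algebra $K_f=\Q[X]/(f)$ depends only on the Hermite class of $f$, and it contains an order of discriminant $D(f)$. Hence the absolute value $\Delta$ of the discriminant of the maximal order of $K_f$ divides $D(f)$.

\subsection{Main theorems}
Our first theorem improves \eqref{eq-old1} and \eqref{eq-old2}. The polynomials in it need not be irreducible or primitive.

\begin{thm}\label{thm-main1}
Let $f\in\Z[X]$ have degree $n$ and discriminant $D\neq0$, and let $\Delta\leq|D|$ be as above.
\begin{itemize}[leftmargin=30pt]
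\item[$(i)$] {\rm (Theorem~\ref{thm-general})} If $n\geq4$ and $\eps>0$, then $f$ is $\GL_2(\Z)$-equivalent, and hence Hermite equivalent, to a polynomial $f^*$ with
\[
\log H(f^*)\leq C(n,\eps)\,\Delta^{(n-3)/2+\eps}\log^*|D|.
\]
\item[$(ii)$] {\rm (Theorem~\ref{thm-monic})} If $n\geq3$ and $f$ is monic, then $f$ is $\Z$-equivalent, and hence Hermite equivalent, to a monic polynomial $f^*$ with
\[
\log H(f^*)\leq C(n)\,\Delta^{(n-2)/2}(\log^*\Delta)^{n(n-1)/2}\log^*|D|.
\]
\end{itemize}
The constants $C(n,\eps)$ and $C(n)$ are effectively computable.
\end{thm}

For quintics, for example, the exponent of $|D|$ drops from $22$ to $1+\eps$. In the lowest degree of each part we recover Pasten's exponent $1/2$.

Our second theorem replaces the words ``more than one'' in the monic cases of~\cite[Theorem~1.4(ii)]{BEGRS} by quantities that grow with the degree.

\begin{thm}\label{thm-main2}
In each of the following cases there are infinitely many Hermite classes of separable polynomials of degree $n$, each of which contains at least $M$ pairwise $\GL_2(\Z)$-inequivalent monic polynomials.
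\begin{itemize}[leftmargin=30pt]
\item[$(i)$] {\rm (Theorem~\ref{thm-red})} For every $n\geq12$, with $M=2^{\lfloor\sqrt{n/3}\rfloor}$.
\item[$(ii)$] {\rm (Theorem~\ref{thm-tri})} For every large $n$, with $M=2^{(1+o(1))\log n/\log\log n}$ and irreducible polynomials.
\item[$(iii)$] {\rm (Theorem~\ref{thm-twist})} For infinitely many $n$, with $M>n^{1/4}$ and irreducible polynomials.
\end{itemize}
\end{thm}

The same lower bounds then hold for the number of $\Z$-classes.

Like its predecessors, Theorem~\ref{thm-main1} rests on linear forms in logarithms. The gain has three sources. First, all the units we use come from one \'etale algebra, attached to the unordered pairs of roots; the fields $\Q(\alpha_i+\alpha_j,\alpha_i\alpha_j)$ were used in a similar way by Ga\'al and Gy\H{o}ry~\cite{GG} to solve quintic index form equations. Second, the regulator of this algebra enters the estimate only once. This saving was found by Pasten~\cite{Pasten} for cubic equations, and Proposition~\ref{prop-baker} is the version of it that we need. Third, cross ratios do not see the units coming from $K_f$, so in part~(i) we may divide by the regulator of $K_f$.

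\begin{remark}
We do not claim that either theorem is optimal. One expects $H(f^*)$ itself to be bounded by a power of $|D|$ for fixed $n$ (see~\cite{EGsurvey}); for monic cubics this would already give a weak form of Hall's conjecture. We have not obtained even an exponent independent of $n$ in Theorem~\ref{thm-main1}, and we have not computed the constants. A large gap also remains between Theorem~\ref{thm-main2} and the upper bound $2^{5n^2}$. In particular, we do not decide whether a polynomial upper bound holds for irreducible polynomials.
\end{remark}

\subsection{Organization}
In \S\ref{sec-elem} we bound the height of a reduced polynomial in terms of ratios of differences of its roots. In \S\ref{sec-pairs} we study the algebra of pairs of roots and its units. Theorem~\ref{thm-main1} is proved in \S\ref{sec-finite}, and Theorem~\ref{thm-main2} in \S\ref{sec-examples}.

Throughout \S\S\ref{sec-elem}--\ref{sec-finite}, the polynomial $f\in\Z[X]$ has degree $n\geq3$, leading coefficient $f_0$, roots $\alpha_1,\dots,\alpha_n\in\C$, discriminant $D\neq0$, and homogenization $F(X,Y)$. Constants implied by $\ll$ and $\asymp$ are effectively computable and depend only on $n$, and on $\eps$ where this is indicated.

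\section{Elementary considerations}\label{sec-elem}

In this section we reduce Theorem~\ref{thm-main1} to bounding the two quantities
\[
T_1=\max_{i,j,k}\log\left|\frac{\alpha_i-\alpha_k}{\alpha_i-\alpha_j}\right|,\qquad
T_2=\max_{i,j,k,l}\log\left|\frac{(\alpha_i-\alpha_k)(\alpha_j-\alpha_l)}{(\alpha_i-\alpha_j)(\alpha_k-\alpha_l)}\right|.
\]
The maxima are over distinct indices, and $T_2$ is defined for $n\geq4$. Interchanging $j$ and $k$ inverts each ratio, so $T_1$ and $T_2$ also bound the absolute values of the logarithms.

\subsection{Monic polynomials}
\begin{lem}\label{lem-monic}
Suppose that $f$ is monic. Then $\bigl|\log|\alpha_i-\alpha_j|\bigr|\ll T_1+\log^*|D|$ for all $i\neq j$, and $f$ is $\Z$-equivalent to a polynomial $f^*$ with $\log H(f^*)\ll T_1+\log^*|D|$.
\end{lem}
\begin{proof}
Two of the numbers $\log|\alpha_i-\alpha_j|$ differ by at most $T_1$ if they share an index, and hence by at most $2T_1$ in general. Their mean is $\log|D|/(n(n-1))$. This gives the first claim. After an integral translation, the mean of the roots lies in $[-\frac12,\frac12]$. Every root then has absolute value at most $\frac12+\max|\alpha_i-\alpha_j|$, and the second claim follows.
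\end{proof}

\subsection{Arbitrary polynomials}
Let $n\geq4$. We weight the roots as in the reduction theory of Julia and of Stoll and Cremona~\cite{SC}. Put $c_i=c\,|f'(\alpha_i)|^{-1/(n-2)}$, where $c>0$ is chosen so that $c_1\cdots c_n=|f_0|$, and put
\[
\ell_i=c_i(X-\alpha_iY),\qquad d_{ij}=\log|\det(\ell_i,\ell_j)|=\log\bigl(c_ic_j|\alpha_i-\alpha_j|\bigr).
\]
Then $F=\pm\ell_1\cdots\ell_n$, and the sum of the $d_{ij}$ over all ordered pairs $i\neq j$ is $\log|D|$.

\begin{lem}\label{lem-general}
Any two of the $d_{ij}$ differ by at most $2T_2$, and $f$ is $\GL_2(\Z)$-equivalent to a polynomial $f^*$ of degree $n$ with $\log H(f^*)\ll T_2+\log^*|D|$.
\end{lem}
\begin{proof}
For fixed $j$ we have $\sum_{l\neq j}d_{lj}=\log\bigl(c_j^{n-2}|f'(\alpha_j)|\bigr)=(n-2)\log c$. Hence $\sum_{l\neq j,k}(d_{lj}-d_{lk})=0$ for $j\neq k$. If $i,j,k$ are distinct and $l\neq j,k$, then
\[
|(d_{ij}-d_{ik})-(d_{lj}-d_{lk})|\leq T_2,
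\]
because the weights cancel. Averaging over $l$ gives $|d_{ij}-d_{ik}|\leq T_2$, and the first claim follows. In particular,
\[
|\det(\ell_i,\ell_j)|\leq B:=e^{2T_2}|D|^{1/(n(n-1))},\qquad\text{where } B\geq1.
\]

Consider the positive definite form $Q=\sum_i|\ell_i|^2$ on $\R^2$. Complex conjugation permutes the $\ell_i$, so the Hermitian matrix of $\sum_i|\ell_i|^2$ is real and equals the matrix of $Q$. The Cauchy--Binet formula therefore gives $\det Q=\sum_{i<j}|\det(\ell_i,\ell_j)|^2\ll B^2$. By Lagrange's reduction, $\Z^2$ has a basis $v_1,v_2$ whose lengths $\mu_r=Q(v_r)^{1/2}$ satisfy $\mu_1\leq\mu_2$ and $\mu_1\mu_2\ll B$. Write
\[
F_1(X,Y)=F(Xv_1+Yv_2)=\sum_{k=0}^n g_kX^{n-k}Y^k.
\]
Since $|\ell_i(v_r)|\leq\mu_r$, we have $|g_k|\leq\binom nk\mu_1^{n-k}\mu_2^k$. The integers $g_0,g_1$ are not both zero, because $D\neq0$. Thus $1\ll\mu_1^{n-1}\mu_2\ll\mu_1^{n-2}B$. It follows that $\mu_1\gg B^{-1}$ and $\mu_2\ll B^2$, so $g_k\ll B^{2n}$ for all $k$. Finally, choose $b\in\{0,\dots,n\}$ with $F_1(1,b)\neq0$, and take $f^*(X)=F_1(X,bX+1)$.
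\end{proof}

\section{The algebra of pairs of roots}\label{sec-pairs}

The aim of this section is Proposition~\ref{prop-covol}, which bounds the covolumes of the two lattices of units used in \S\ref{sec-finite}.

Let $L=\Q(\alpha_1,\dots,\alpha_n)$ and $G=\Gal(L/\Q)$. The group $G$ acts on $\Omega_1=\{1,\dots,n\}$ by $\sigma\alpha_i=\alpha_{\sigma i}$, and hence on the set $\Omega_2$ of two-element subsets of $\Omega_1$. Put $N=|\Omega_2|=n(n-1)/2$. For $r=1,2$, let
\[
K_r=\{(x_\omega)\in L^{\Omega_r}:\ \sigma x_\omega=x_{\sigma\omega}\text{ for all }\sigma\in G,\ \omega\in\Omega_r\}.
\]
This algebra is a product of subfields of $L$, one for each $G$-orbit on $\Omega_r$, and $K_1\cong K_f$. We write $x_{ij}$ for $x_{\{i,j\}}$. Let $\Delta_r$, $h_r$, $\Reg_r$, and $\kappa_r$ be the products, over the field factors of $K_r$, of the absolute discriminants, the class numbers, the regulators, and the residues at $s=1$ of the zeta functions. Thus $\Delta_1=\Delta$. Let $\Delta_L$ be the absolute discriminant of $L$.

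\subsection{Discriminants and class numbers}
\begin{lem}\label{lem-disc}
We have $\Delta_2\mid\Delta^{n-2}$ and $\Delta_L\mid\Delta^{n!}$.
\end{lem}
\begin{proof}
Let $G_0\supseteq G_1\supseteq\cdots$ be the ramification groups at a prime of $L$ above $p$. By the conductor-discriminant formula~\cite[Chapter~VI, \S\S2--3]{Serre},
\[
v_p(\Delta_r)=\sum_{m\geq0}\frac{|G_m|}{|G_0|}\codim\,(\Q^{\Omega_r})^{G_m}.
\]
Suppose that $(\Q^{\Omega_1})^{G_m}$ has codimension $e$, so that $G_m$ has $n-e$ orbits on $\Omega_1$. Then $G_m$ lies in the product of the symmetric groups of these orbits, which is generated by $e$ transpositions. A transposition acts on $\Omega_2$ as a product of $n-2$ disjoint transpositions, so its fixed space in $\Q^{\Omega_2}$ has codimension $n-2$. Hence $(\Q^{\Omega_2})^{G_m}$ has codimension at most $(n-2)e$, which proves the first claim. The second follows in the same way from the regular representation of $G$. There the codimension is $0$ if $e=0$, and is at most $n!$ in any case.
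\end{proof}

\begin{lem}\label{lem-class}
For every $\eps>0$ we have $h_1\ll_\eps\Delta^\eps h_2$.
\end{lem}
\begin{proof}
Define $\iota\colon K_1^\times\to K_2^\times$ by $\iota(x)_{ij}=x_ix_j$. For each rational prime $p$, this homomorphism takes units at $p$ to units at $p$. Fractional ideals of the maximal orders become principal after localizing at $p$, so $\iota$ extends to fractional ideals and induces a homomorphism $\Cl(K_1)\to\Cl(K_2)$. It suffices to show that its kernel $\mathcal{K}$ has order $\ll_\eps\Delta^\eps$.

Let $\mathfrak a$ represent a class in $\mathcal K$, and let $\mathfrak a_i$ be the fractional ideal of $L$ generated by the $i$-th coordinates of its elements. Then $\sigma\mathfrak a_i=\mathfrak a_{\sigma i}$, and $\mathfrak a_i\mathfrak a_j$ is principal for all $i\neq j$. Since $n\geq3$, all the $\mathfrak a_i$ lie in one ideal class of $L$, and this class is fixed by $G$. We obtain a homomorphism $\mathcal K\to\Cl(L)^G$. Its kernel lies in the product, over the field factors $L^{G'}$ of $K_1$, of the kernels of the maps $\Cl(L^{G'})\to\Cl(L)$.

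Let $E$, $P$, and $I$ be the groups of units, principal fractional ideals, and fractional ideals of $L$. By Hilbert's Theorem~90, the kernel of $\Cl(L^{G'})\to\Cl(L)$ embeds in $H^1(G',E)$, and $H^1(G,P)$ embeds in $H^2(G,E)$. The group $E$ has at most $n!$ generators. So $H^1(G',E)$ and $H^2(G,E)$ have at most $(n!)^3$ generators, and they are killed by $n!$. Their orders are therefore $\ll1$.

In the exact sequence $I^G\to\Cl(L)^G\to H^1(G,P)$, the ideals coming from $\Q$ map to the trivial class. Their index in $I^G$ is the product of the ramification indices in $L$ of the rational primes. By Lemma~\ref{lem-disc}, we conclude that
\[
|\mathcal K|\ll|\Cl(L)^G|\ll\prod_{p\mid\Delta}n!\ll_\eps\Delta^\eps.\qedhere
\]
\end{proof}

\subsection{Lattices of units}
Give $\R^{\Omega_r}$ the standard Euclidean norm, and define $\Log\colon K_r^\times\to\R^{\Omega_r}$ by $\Log x=(\log|x_\omega|)_\omega$. Let $\rho\in G$ be complex conjugation; every vector $\Log x$ is fixed by $\rho$. Let $W_r$ be the space of $\rho$-invariant vectors whose sum over each $G$-orbit is zero. By Dirichlet's unit theorem, the image $\Lambda_r$ under $\Log$ of the units of the maximal order of $K_r$ is a full lattice in $W_r$, and $\covol\Lambda_r\asymp\Reg_r$. Here the zero lattice has covolume $1$.

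We also need the $G$-equivariant map
\[
\nu\colon\R^{\Omega_2}\to\R^{\Omega_1},\qquad\nu(v)_i=\sum_{j\neq i}v_{ij}.
\]
It is surjective, because its transpose $(x_i)\mapsto(x_i+x_j)$ is injective for $n\geq3$. Put
\[
W_0=W_2\cap\ker\nu,\qquad\Lambda_0=\Lambda_2\cap\ker\nu.
\]
To keep our bound for $\covol\Lambda_0$ effective, we use the following special case of a theorem of Cho, Lemke Oliver, and Zaman, which extends work of Landau and Stark.

\begin{thmalpha}[{\cite[Theorem~1.1]{CLZ}}]\label{thm-CLZ}
Let $L/\Q$ be a Galois extension, let $\chi$ be the character of a complex representation of its Galois group, and let $\kappa(\chi)$ be the leading Laurent coefficient at $s=1$ of the Artin $L$-function of $\chi$. Then $|\kappa(\chi)|\leq C(\log^*\Delta_L)^{\chi(1)-\langle\chi,1\rangle}$, where $C$ is effectively computable in terms of $[L:\Q]$ and $\chi(1)$.
\end{thmalpha}

\begin{prop}\label{prop-covol}
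We have the following two estimates.
\begin{itemize}[leftmargin=25pt]
\item[$(i)$] $\covol\Lambda_2\ll\Delta^{(n-2)/2}(\log^*\Delta)^{N-1}$.
\item[$(ii)$] If $n\geq4$, then $\Lambda_0$ is a full lattice in $W_0$, and $\covol\Lambda_0\ll_\eps\Delta^{(n-3)/2+\eps}$.
\end{itemize}
\end{prop}
\begin{proof}
The class number formula gives $h_r\Reg_r\asymp\kappa_r\Delta_r^{1/2}$. Also $\kappa_r=\kappa(\chi_r)$, where $\chi_r$ is the permutation character of $\Omega_r$. Since $\langle\chi_2,1\rangle\geq1$, part (i) follows from Lemma~\ref{lem-disc} and Theorem~\ref{thm-CLZ}.

For (ii), note that $W_r$ is the image of $\R^{\Omega_r}$ under the element $\frac12(1+\rho)-\frac1{|G|}\sum_{\sigma}\sigma$ of $\R[G]$. Hence $\nu(W_2)=W_1$. If $x$ is a unit of $K_2$, then $(\prod_{j\neq i}x_{ij})_i$ is a unit of $K_1$, so $\nu(\Lambda_2)\subseteq\Lambda_1$. Thus $\nu(\Lambda_2)$ has finite index in $\Lambda_1$, and a count of ranks shows that $\Lambda_0$ is a full lattice in $W_0$.

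Let $\Lambda'$ be the orthogonal projection of $\Lambda_2$ to the orthogonal complement of $W_0$ in $W_2$, so that $\covol\Lambda_2=\covol\Lambda_0\cdot\covol\Lambda'$. The map $\nu$ has operator norm $\ll1$ and carries $\Lambda'$ isomorphically onto $\nu(\Lambda_2)$. Hence $\covol\Lambda'\gg\covol\Lambda_1$, and
\[
\covol\Lambda_0\ll\frac{\Reg_2}{\Reg_1}\ll\frac{h_1}{h_2}\cdot\frac{\kappa_2}{\kappa_1}\cdot\Bigl(\frac{\Delta_2}{\Delta_1}\Bigr)^{1/2}.
\]
The difference $\chi_2-\chi_1$ is the character of the representation $\ker\nu$. Theorem~\ref{thm-CLZ} therefore applies to it and gives $\kappa_2/\kappa_1\ll(\log^*\Delta)^N$. Lemmas~\ref{lem-class} and~\ref{lem-disc} bound the other two factors.
\end{proof}

\section{Finiteness theorems}\label{sec-finite}

In this section we prove Theorem~\ref{thm-main1}. We write $h$ for the absolute logarithmic Weil height.

\subsection{An estimate that is linear in the covolume}
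\begin{thmalpha}[{Matveev~\cite[Corollary~2.3]{Matveev}}]\label{thm-Matveev}
Let $\gamma_1,\dots,\gamma_s$ be nonzero elements of a subfield of $\C$ of degree $d$ over $\Q$, and let $b_1,\dots,b_s\in\Z$ with $b_s\neq0$. Let $A_j\geq\max(1,h(\gamma_j))$ for each $j$, and let $B\geq\max(3,\max_j|b_j|A_j/A_s)$. If $\gamma_1^{b_1}\cdots\gamma_s^{b_s}\neq1$, then
\[
\log|\gamma_1^{b_1}\cdots\gamma_s^{b_s}-1|\geq-C(s,d)\,A_1\cdots A_s\log B,
\]
where $C(s,d)$ is effectively computable.
\end{thmalpha}
\noindent Matveev states this for a linear form in logarithms. The version above follows on adjoining $\log(-1)$, whose coefficient is $O(|b_1|+\cdots+|b_s|)$.

The usual way to apply Theorem~\ref{thm-Matveev} to an element $z$ of small norm is to write $z$ as a unit times a cofactor. The height of the cofactor may be as large as the regulator, which then appears twice. We instead reduce the lattice generated by the units and $z$ together.

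\begin{prop}\label{prop-baker}
Let $z\in K_2^\times$, let $q$ be a positive integer such that $qz$ and $qz^{-1}$ are integral, and put $M=n\log^*q$. Let $\Lambda=\Lambda_2$; if $n\geq4$ and $\nu(\Log z)=0$, we also allow $\Lambda=\Lambda_0$. Let $\phi(x)=\prod_{\omega\in\Omega_2}x_\omega^{e_\omega}$ with all $e_\omega\in\{0,\pm1\}$. If $\phi(z)\neq1$, then
\[
\log|\phi(z)-1|\geq-C(n)\,\covol(\Lambda)\,M\log\Bigl(3+\frac{\|\Log z\|}{M}\Bigr),
\]
where $C(n)$ is effectively computable.
\end{prop}
\begin{proof}
Let $W$ be the real span of $\Lambda$. For a $G$-orbit $O\subseteq\Omega_2$, the product $a=\prod_{\omega\in O}z_\omega$ is rational, and $q^{|O|}a$ and $q^{|O|}a^{-1}$ are nonzero integers. Hence $\bigl|\log|a|\bigr|\leq|O|\log q$. It follows that the average $\bar w$ of the $G$-translates of $\Log z$ satisfies $\|\bar w\|\leq\sqrt N\log q\leq M$. Put $w=\Log z-\bar w$. Then $w\in W_2$ and $\|w\|\leq\|\Log z\|$. If $\nu(\Log z)=0$, then $\nu(w)=0$ by equivariance. In both cases, therefore, $w\in W$.

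Choose a group $U$ of units of $K_2$ that $\Log$ maps isomorphically onto $\Lambda$. The map
\[
U\times\Z\to W\oplus\R,\qquad(u,k)\mapsto(\Log u+kw,\ kM)
\]
is an isomorphism onto a full lattice $\Gamma$, of rank $s\leq N+1$ and covolume $M\covol\Lambda$. If $v\in\Gamma$ is the image of $(u,k)$, put $\xi(v)=uz^k$. This defines a homomorphism $\xi\colon\Gamma\to K_2^\times$ with $\xi(w,M)=z$. We have $|k|M\leq\|v\|$, and so
\[
\|\Log\xi(v)\|\leq\|\Log u+kw\|+|k|\,\|\bar w\|\leq2\|v\|.
\]
Moreover $q^{|k|}\xi(v)$ is integral, and every conjugate of a coordinate of $\xi(v)$ is again a coordinate. Each coordinate thus has height at most $3\|v\|$, and $h(\phi(\xi(v)))\ll\|v\|$.

Every nonzero $v\in\Gamma$ satisfies $\|v\|\gg1$. This is clear if $k\neq0$. If $k=0$, then some coordinate of $u$ is a unit of degree at most $N$ that is not a root of unity, and such a number has height $\gg1$ by the theorems of Northcott and Kronecker.

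By Hermite's reduction theory, $\Gamma$ has a basis $v_1,\dots,v_s$ with $\|v_1\|\cdots\|v_s\|\ll\covol\Gamma$. Write $(w,M)=\sum_jb_jv_j$ with $b_j\in\Z$. Cramer's rule and Hadamard's inequality give
\[
|b_j|\,\|v_j\|\ll\|(w,M)\|\leq\|\Log z\|+M\qquad(1\leq j\leq s).
\]
Some term $b_jv_j$ has nonzero last coordinate, and we number the basis so that this holds for $j=s$. Then $b_s\neq0$ and $\|v_s\|\geq M$. Now apply Theorem~\ref{thm-Matveev} in the field $L$, with $\gamma_j=\phi(\xi(v_j))$ and $A_j=C'\|v_j\|$ for a sufficiently large $C'=C'(n)$. We have $\prod_j\gamma_j^{b_j}=\phi(z)$ and $A_1\cdots A_s\ll M\covol\Lambda$, and we may take $B\ll3+\|\Log z\|/M$. The proposition follows.
\end{proof}

In both applications we use the elementary fact that, for $x\geq0$ and $V\geq3$,
\begin{equation}\label{eq-solve}
x\ll V\log(3+x)\quad\Longrightarrow\quad x\ll V\log V.
\end{equation}

\subsection{Heights in $\Z$-equivalence classes}
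\begin{thm}\label{thm-monic}
If $f$ is monic and $n\geq3$, then $f$ is $\Z$-equivalent to a polynomial $f^*$ with
\[
\log H(f^*)\ll\Delta^{(n-2)/2}(\log^*\Delta)^{N}\log^*|D|.
\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem-monic} it suffices to prove this bound for $T_1$, and we may assume that $T_1\geq1$. Define $z\in K_2^\times$ by $z_{ij}=(\alpha_i-\alpha_j)^2$. These coordinates are algebraic integers with product $D$, so we may take $q=|D|$ in Proposition~\ref{prop-baker}. Then $M\asymp\log^*|D|$, and $\|\Log z\|\ll T_1+M$ by Lemma~\ref{lem-monic}.

Choose $i,j,k$ such that $\lambda=(\alpha_i-\alpha_j)/(\alpha_i-\alpha_k)$ has absolute value $e^{-T_1}$, and take $\phi(x)=x_{jk}/x_{ik}$. Then $\phi(z)=(1-\lambda)^2$, so $0<|\phi(z)-1|\leq3e^{-T_1}$. With $V=\max(3,\covol\Lambda_2)$, Proposition~\ref{prop-baker} gives $T_1/M\ll V\log(3+T_1/M)$. Hence $T_1\ll MV\log V$ by \eqref{eq-solve}, and Proposition~\ref{prop-covol}(i) completes the proof.
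\end{proof}

\subsection{Heights in $\GL_2(\Z)$-equivalence classes}
\begin{thm}\label{thm-general}
If $n\geq4$ and $\eps>0$, then $f$ is $\GL_2(\Z)$-equivalent to a polynomial $f^*$ with
\[
\log H(f^*)\ll_\eps\Delta^{(n-3)/2+\eps}\log^*|D|.
\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem-general} it suffices to prove this bound for $T_2$, and we may assume that $T_2$ is large in terms of $n$. Define $y,z\in K_2^\times$ by
\[
y_{ij}=\frac{(\alpha_i-\alpha_j)^{2(n-2)}}{f'(\alpha_i)^2f'(\alpha_j)^2},\qquad z_{ij}=D^2y_{ij}^{\,n-1}.
\]

We first check the hypotheses of Proposition~\ref{prop-baker}. In some finite extension of $L$, all the fractional ideals $(1,\alpha_i)$ are principal. By Gauss's lemma we can then write $F=\prod_ia_i(X-\alpha_iY)$, where all $a_i$ and $a_i\alpha_i$ are algebraic integers. Put
\[
\delta_{ij}=a_ia_j(\alpha_i-\alpha_j),\qquad\delta_i=\prod_{j\neq i}\delta_{ij}=a_i^{n-2}f'(\alpha_i).
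\]
These are algebraic integers, and they divide $D$ because $\delta_1\cdots\delta_n=\pm D$. We have $y_{ij}=\delta_{ij}^{2(n-2)}/(\delta_i\delta_j)^2$. Hence $qz$ and $qz^{-1}$ are integral for $q=|D|^{2n^2}$, and again $M\asymp\log^*|D|$. Furthermore, for each $i$,
\[
\prod_{j\neq i}y_{ij}=\frac{\delta_i^{2(n-2)}}{\delta_i^{2(n-1)}\prod_{j\neq i}\delta_j^2}=D^{-2},\qquad\text{so that}\qquad\prod_{j\neq i}z_{ij}=1.
\]
Thus $\nu(\Log z)=0$, and we may use the lattice $\Lambda_0$.

In the notation of Lemma~\ref{lem-general} we have $\log|y_{ij}|=2(n-2)(d_{ij}-2\log c)$. So any two coordinates of $\Log z$ differ by $\ll T_2$. As these coordinates sum to zero, $\|\Log z\|\ll T_2$.

Now choose distinct $i,j,k,l$ such that $|\lambda|=e^{-T_2}$, where
\[
\lambda=\frac{(\alpha_i-\alpha_j)(\alpha_k-\alpha_l)}{(\alpha_i-\alpha_k)(\alpha_j-\alpha_l)},\qquad
1-\lambda=\frac{(\alpha_i-\alpha_l)(\alpha_j-\alpha_k)}{(\alpha_i-\alpha_k)(\alpha_j-\alpha_l)},
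\]
and take $\phi(x)=x_{il}x_{jk}/(x_{ik}x_{jl})$. The powers of $D$ and the values of $f'$ cancel in $\phi(z)$, leaving $\phi(z)=(1-\lambda)^{2(n-1)(n-2)}$. Since $\lambda$ is small and nonzero, $0<|\phi(z)-1|\ll e^{-T_2}$. With $V=\max(3,\covol\Lambda_0)$, Proposition~\ref{prop-baker} and \eqref{eq-solve} give $T_2\ll MV\log V$. The theorem follows from Proposition~\ref{prop-covol}(ii), applied with $\eps/2$.
\end{proof}

\section{Examples}\label{sec-examples}

In this section we prove Theorem~\ref{thm-main2}. By \eqref{eq-criterion}, the task is to find many inequivalent monic polynomials that define the same ring.

\subsection{Specializing a one-parameter family}
Each of our constructions depends on an integer parameter $t$, which we choose by the following lemma. For a number field $E$, every automorphism of the field $E(X)$ restricts to an automorphism of $E$ and sends $X$ to a fractional linear function of $X$.

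\begin{lem}\label{lem-hit}
Let $E\subset\C$ be a number field, and let $\tau\in E(X)$ have degree $m\geq1$. Suppose that no nontrivial automorphism of the field $E(X)$ fixes $\tau$. Then for infinitely many $t\in\Z$, the equation $\tau(\alpha)=t$ has a solution such that $[E(\alpha):E]=m$ and $E(\alpha)$ has no nontrivial automorphism.
\end{lem}
\begin{proof}
Let $\mathcal G$ be the group of the Galois closure of $E(X)$ over $\Q(\tau)$, and let $\mathcal H$ be the subgroup fixing $E(X)$. The hypothesis says that $\mathcal H$ is its own normalizer. By Hilbert's irreducibility theorem, for infinitely many $t\in\Z$ the place $\tau=t$ is unramified in the Galois closure and has decomposition group $\mathcal G$. For such $t\neq\tau(\infty)$, the residue field $E(\alpha)$ of the place of $E(X)$ above it is the fixed field of $\mathcal H$ in a Galois extension of $\Q$ with group $\mathcal G$. Both claims follow.
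\end{proof}

If $\beta$ and $\beta'$ each generate a number field $K$ with no nontrivial automorphism, and their minimal polynomials are $\GL_2(\Z)$-equivalent, then
\begin{equation}\label{eq-mobius}
\beta'(c\beta+d)=a\beta+b\qquad\text{for some }\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in\GL_2(\Z).
\end{equation}
Indeed, the equivalence carries $\beta$ to a conjugate of $\beta'$ lying in $K$, and the only such conjugate is $\beta'$.

\begin{lem}\label{lem-infinite}
An infinite set of monic separable polynomials in $\Z[X]$ of degree $n\geq3$, all with the same coefficient of $X^{n-1}$, meets infinitely many Hermite classes.
\end{lem}
\begin{proof}
Each $\Z$-class contains at most two of the polynomials. By Theorem~\ref{thm-monic}, or already by~\cite{Gy}, only finitely many $\Z$-classes have a given discriminant. So infinitely many discriminants occur.
\end{proof}

\subsection{Reducible monic examples in arbitrary degree}
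In~\cite[Theorem~5.2]{BEGRS}, two Hermite equivalent polynomials are obtained by changing one of two factors whose resultant is $1$. We arrange for about $\sqrt{n/3}$ factors to be changed independently.

\begin{thm}\label{thm-red}
Let $n\geq12$ and $r=\lfloor\sqrt{n/3}\rfloor$. Then infinitely many Hermite classes of separable polynomials of degree $n$ contain at least $2^r$ pairwise $\GL_2(\Z)$-inequivalent monic polynomials.
\end{thm}
\begin{proof}
Put $k=\lfloor r/2\rfloor\geq1$ and $\mathcal M=\{2k+1,2k+3,\dots,2k+2r-1\}$. The elements of $\mathcal M$ are odd, and the largest is less than three times the smallest, so none divides another. Let $\Psi_m$ be the minimal polynomial of $2\cos(2\pi/m)$. For $m\in\mathcal M$ we have $\Psi_{2m}(X)=\pm\Psi_m(-X)$ and $\deg\Psi_m\leq(m-1)/2$. Hence
\[
d:=\sum_{m\in\mathcal M}\deg\Psi_m\leq rk+\tfrac12r(r-1)\leq r^2-1,\qquad e:=n-3d\geq3.
\]
The polynomial $P=\prod_{m\in\mathcal M}\Psi_m\Psi_{2m}$ is separable of degree $2d$, and its roots sum to zero. For $t\in\Z$ and $S\subseteq\mathcal M$, put
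\[
g_t=1+P(X)(X^e+X^{e-1}+t),\qquad f_{t,S}=g_t\prod_{m\in S}\Psi_m\prod_{m\in\mathcal M\setminus S}\Psi_{2m}.
\]
Each $f_{t,S}$ is monic of degree $n$.

The roots of $g_t$ are the solutions of $\tau=t$, where $\tau=-X^e-X^{e-1}-1/P$. A fractional linear substitution preserving $\tau$ fixes its only multiple pole $\infty$, so it has the form $aX+b$. It permutes the roots of $P$, so $b=0$. Comparing polynomial parts gives $a^e=a^{e-1}=1$, so $a=1$. By Lemma~\ref{lem-hit}, there are infinitely many $t$ for which $g_t$ is irreducible and defines a field with no nontrivial automorphism. Fix such a $t$. Since $\deg g_t>d$, every $f_{t,S}$ is separable.

We claim that any two of the displayed factors of $f_{t,S}$ have resultant $\pm1$. For pairs involving $g_t$ this holds because $g_t\equiv1\pmod P$. Now let $m\neq m'$ lie in $\mathcal M$, and let $\zeta$ and $\xi$ be roots of unity whose orders lie in $\{m,2m\}$ and $\{m',2m'\}$ respectively. Then
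\[
(\zeta+\zeta^{-1})-(\xi+\xi^{-1})=\zeta^{-1}(1-\zeta\xi)(1-\zeta\xi^{-1}).
\]
Since neither of $m,m'$ divides the other, there are at least two primes at which their valuations differ, and these primes divide the order of $\zeta\xi^{\pm1}$. Hence $1-\zeta\xi^{\pm1}$ is a unit~\cite[Proposition~2.8]{Wash}, which proves the claim. As $\Z[X]/(\Psi_{2m})\cong\Z[X]/(\Psi_m)$, the Chinese remainder theorem gives
\[
\Z[X]/(f_{t,S})\cong\Z[X]/(g_t)\times\prod_{m\in\mathcal M}\Z[X]/(\Psi_m).
\]
By \eqref{eq-criterion}, the $2^r$ polynomials $f_{t,S}$ are Hermite equivalent.

Suppose that $\gamma\in\GL_2(\Z)$ carries $f_{t,S}$ to $\pm f_{t,S'}$. In both polynomials $g_t$ is the only irreducible factor of degree greater than $d$. So $\gamma$ sends a root $\alpha$ of $g_t$ to a root of $g_t$ in $\Q(\alpha)$, that is, to $\alpha$ itself. Since $\alpha$ has degree greater than $2$, the matrix $\gamma$ is scalar, and $S=S'$. Finally, Lemma~\ref{lem-infinite} applies to the polynomials $f_{t,\mathcal M}$ as $t$ varies.
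\end{proof}

\subsection{Irreducible monic examples in arbitrary degree}
\begin{thm}\label{thm-tri}
Let $n\geq5$ and $1\leq k<n/2$ with $\gcd(k,n)=1$. For infinitely many $t\in\Z$, the trinomial $X^n+tX^k+1$ is irreducible and its roots $\alpha$ have the following property. As $u$ runs through the positive divisors of $k$, the minimal polynomials of the $\alpha^u$ are Hermite equivalent and pairwise $\GL_2(\Z)$-inequivalent. Infinitely many Hermite classes arise in this way.
\end{thm}
\begin{proof}
The function $\tau=-X^{n-k}-X^{-k}$ has poles of different orders at $\infty$ and $0$. A fractional linear substitution preserving it therefore has the form $aX$ with $a^{n-k}=a^k=1$, and so is trivial. Choose $t$ by Lemma~\ref{lem-hit}.

The number $\alpha$ is a unit, so $\Z[\alpha^k]$ contains $\alpha^{-k}$. It also contains $\alpha^n=-t\alpha^k-1$. Writing $1=xn-yk$ with integers $x,y\geq0$, we see that it contains $\alpha$. Hence $\Z[\alpha^u]=\Z[\alpha]$ for every $u\mid k$, and \eqref{eq-criterion} gives Hermite equivalence. If divisors $u<v$ of $k$ gave $\GL_2(\Z)$-equivalent polynomials, then \eqref{eq-mobius} would be a nontrivial rational linear relation among $1,\alpha^u,\alpha^v,\alpha^{u+v}$. This is impossible because $u+v<n$. The last claim follows from Lemma~\ref{lem-infinite}.
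\end{proof}

To deduce Theorem~\ref{thm-main2}(ii), fix $\eps>0$. Since $n$ has at most $\log_2n$ prime factors, for large $n$ there are at least $\log n$ primes below $(\log n)^{1+\eps}$ that do not divide $n$. Let $k$ be the product of
\[
s=\Bigl\lfloor\frac{\log(n/3)}{(1+\eps)\log\log n}\Bigr\rfloor
\]
of them. Then $k\leq n/3$, the integers $k$ and $n$ are coprime, and $k$ has $2^s$ divisors.

\subsection{Further irreducible examples}
In suitable degrees we obtain more classes by multiplying a generator by roots of unity.

\begin{thm}\label{thm-twist}
Let $p\geq5$ be prime, and let $n=p(p-1)m$ with an integer $m>\binom{p-1}2$. Then infinitely many Hermite classes of irreducible polynomials of degree $n$ contain at least $p-1$ pairwise $\GL_2(\Z)$-inequivalent monic polynomials.
\end{thm}

For $m=\binom{p-1}2+1$ we have $n<\frac12(p-1)^4+p(p-1)<(p-1)^4$, so this proves Theorem~\ref{thm-main2}(iii).

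\begin{proof}
Let $\mathcal Z$ be the set of primitive $p$-th roots of unity. Fix $\zeta\in\mathcal Z$ and put $E=\Q(\zeta)$.

\medskip
\noindent{\sf Step 1: Construction.} Consider the Galois-stable set of algebraic units
\[
\Theta=\Bigl\{\Bigl(\frac{\omega-1}{\omega^j-1}\Bigr)^p:\ \omega\in\mathcal Z,\ 1\leq j\leq p-2\Bigr\}.
\]
Replacing $\omega$ by $\omega^{-1}$ does not change the displayed element, so $|\Theta|\leq\binom{p-1}2$. The element has absolute value $1$ only if $j=1$, and then it equals $1$. Hence $-1\notin\Theta$. Put $e=m-|\Theta|\geq1$ and
\[
P(X)=\prod_{\theta\in\Theta}(X^p-\theta),\qquad Q_t(X)=P(X)(X^{pe}+t),\qquad\tau=\frac{X+\zeta}{P(X)}-X^{pe}.
\]
For $t\in\Z$, the polynomial $Q_t$ lies in $\Z[X^p]$ and is monic of degree $pm$. Since $P$ is separable and $P(-\zeta)\neq0$, the function $\tau\in E(X)$ has degree $pm$, and $\infty$ is its only multiple pole.

An automorphism of $E(X)$ fixing $\tau$ therefore sends $X$ to some $aX+b$, and it sends $\zeta$ to some $\zeta'\in\mathcal Z$. Comparing polynomial parts gives $b=0$, and then
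\[
\frac{aX+\zeta'}{P(aX)}=\frac{X+\zeta}{P(X)}.
\]
Setting $X=0$ gives $\zeta'=\zeta$, and comparing the finite zeros gives $a=1$. By Lemma~\ref{lem-hit}, for infinitely many $t$ there is a solution $\alpha$ of $Q_t(\alpha)=\alpha+\zeta$ such that $E(\alpha)$ has degree $n$ over $\Q$ and no nontrivial automorphism. Fix such $t$ and $\alpha$. Then $\alpha$ is an algebraic integer and $\zeta=Q_t(\alpha)-\alpha\in\Z[\alpha]$, so $E(\alpha)=\Q(\alpha)$.

\medskip
\noindent{\sf Step 2: Hermite equivalence.} We show that $\Z[\zeta^j\alpha]=\Z[\alpha]$ for $0\leq j\leq p-2$. The characteristic polynomial of $\zeta^j\alpha$ over $\Q$ is
\[
f^{(j)}=\prod_{\xi\in\mathcal Z}g_{j,\xi},\qquad\text{where }g_{j,\xi}(X)=Q_t(X)-\xi^{-j}X-\xi=g_{0,\xi}(\xi^{-j}X).
\]
As $\zeta^j\alpha\in\Z[\alpha]$, it suffices to show that $|D(f^{(j)})|=|D(f^{(0)})|$. We have
\[
|D(f^{(j)})|=\prod_{\xi}|D(g_{j,\xi})|\ \prod_{\xi\neq\eta}|\Res(g_{j,\xi},g_{j,\eta})|,
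\]
where the second product is over ordered pairs in $\mathcal Z$. The roots of $g_{j,\xi}$ are those of $g_{0,\xi}$ multiplied by $\xi^j$, so the first product does not depend on $j$. For $j=0$, the second product is $\prod_{\xi\neq\eta}|\xi-\eta|^{pm}$, because $g_{0,\eta}-g_{0,\xi}=\xi-\eta$.

Let $1\leq j\leq p-2$, and put $\omega=\eta/\xi$. Then
\[
g_{j,\eta}-g_{j,\xi}=(\xi^{-j}-\eta^{-j})(X-y),\qquad\text{where }y=\xi^{j+1}\omega^j\,\frac{\omega-1}{\omega^j-1}.
\]
We have $y^p\in\Theta$, so $Q_t(y)=0$ and $g_{j,\xi}(y)=-\xi^{-j}y-\xi=-\xi(\omega^{j+1}-1)/(\omega^j-1)$. Therefore
\[
|\Res(g_{j,\xi},g_{j,\eta})|=|\xi^{-j}-\eta^{-j}|^{pm}\,\Bigl|\frac{\omega^{j+1}-1}{\omega^j-1}\Bigr|.
\]
As $(\xi,\eta)$ runs through the ordered pairs, $\omega$ takes each value in $\mathcal Z$ exactly $p-2$ times. Both $j$ and $j+1$ are prime to $p$, so the last factors have product $1$. Since $\xi\mapsto\xi^{-j}$ permutes $\mathcal Z$, the remaining factors have product $\prod_{\xi\neq\eta}|\xi-\eta|^{pm}$, as required. Thus the $f^{(j)}$ are irreducible, and they are Hermite equivalent by \eqref{eq-criterion}.

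\medskip
\noindent{\sf Step 3: Inequivalence.} Suppose that $f^{(i)}$ and $f^{(j)}$ are $\GL_2(\Z)$-equivalent. By \eqref{eq-mobius},
\[
\zeta^i\alpha(c\zeta^j\alpha+d)=a\zeta^j\alpha+b.
\]
Since $\alpha$ has degree greater than $2$ over $E$, this forces $b=c=0$ and $\zeta^{i-j}=a/d=\pm1$. Hence $i=j$. Finally, the polynomials $f^{(0)}=\prod_\xi(Q_t(X)-X-\xi)$ form an infinite set as $t$ varies, and their coefficient of $X^{n-1}$ is zero. Lemma~\ref{lem-infinite} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEGRS} M. Bhargava, J.-H. Evertse, K. Gy\H{o}ry, L. Remete, and A. A. Swaminathan, \emph{Hermite equivalence of polynomials}, Acta Arith. \textbf{209} (2023), 17--58.

\bibitem{BM} B. J. Birch and J. R. Merriman, \emph{Finiteness theorems for binary forms with given discriminant}, Proc. London Math. Soc. (3) \textbf{24} (1972), 385--394.

\bibitem{CLZ} P. J. Cho, R. J. Lemke Oliver, and A. Zaman, \emph{Effective Brauer--Siegel theorems for Artin $L$-functions}, arXiv:2510.02309.

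\bibitem{Ev} J.-H. Evertse, \emph{Orders with few rational monogenizations}, arXiv:2301.01552.

\bibitem{EG91} J.-H. Evertse and K. Gy\H{o}ry, \emph{Effective finiteness results for binary forms with given discriminant}, Compositio Math. \textbf{79} (1991), 169--204.

\bibitem{EG17} J.-H. Evertse and K. Gy\H{o}ry, \emph{Discriminant Equations in Diophantine Number Theory}, Cambridge University Press, 2017.

\bibitem{EGsurvey} J.-H. Evertse and K. Gy\H{o}ry, \emph{Effective reduction theory of integral polynomials of given discriminant, and related topics}, arXiv:2409.02627.

\bibitem{GG} I. Ga\'al and K. Gy\H{o}ry, \emph{Index form equations in quintic fields}, Acta Arith. \textbf{89} (1999), 379--396.

\bibitem{Gy} K. Gy\H{o}ry, \emph{Sur les polyn\^omes \`a coefficients entiers et de discriminant donn\'e}, Acta Arith. \textbf{23} (1973), 419--426.

\bibitem{Matveev} E. M. Matveev, \emph{An explicit lower bound for a homogeneous rational linear form in the logarithms of algebraic numbers. II}, Izv. Math. \textbf{64} (2000), 1217--1269.

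\bibitem{Pasten} H. Pasten, \emph{Power-saving bounds for Thue--Mahler and Mordell equations}, arXiv:2608.23559.

\bibitem{Serre} J.-P. Serre, \emph{Local Fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem{SC} M. Stoll and J. E. Cremona, \emph{On the reduction theory of binary forms}, J. Reine Angew. Math. \textbf{565} (2003), 79--99.

\bibitem{Wash} L. C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Graduate Texts in Mathematics 83, Springer, 1997.

\end{thebibliography}
\end{document}
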